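\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\et}{\quad\mbox{and}\quad}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\homega}{\hat{\omega}}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ua}{\mathbf{a}}
\newcommand{\ual}{\boldsymbol{\alpha}}
\newcommand{\ue}{\mathbf{e}}
\newcommand{\uL}{\mathbf{L}}
\newcommand{\uP}{\mathbf{P}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\uv}{\mathbf{v}}
\newcommand{\uw}{\mathbf{w}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
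\newcommand{\uz}{\mathbf{z}}

\begin{document}

\baselineskip=14.6pt

\title[A direct proof of Roy's theorem]
{A direct proof of Roy's theorem on the\\
 exponents of best rational approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D.~Roy proved that every solution of the transference inequalities
of W.~M.~Schmidt and M.~Laurent is the sequence of exponents of
rational approximation of some point of $\bR^{n+1}$.  We give a short
proof of his theorem which needs only classical geometry of numbers,
and no realization theorem for $n$-systems or templates.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A point of $\bR^{n+1}$ can be approximated by rational lines, by
rational hyperplanes, or by rational subspaces of any dimension in
between.  The two extreme problems are tied together by Khintchine's
transference principle of 1926 \cite{Kh1926}.  The intermediate ones
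go back to Schmidt's work of 1967 on heights of subspaces
\cite{Sc1967}.  Laurent \cite{La2009} attached an exponent to each of
these $n$ problems, derived from Schmidt's results a chain of
inequalities between consecutive exponents (see also \cite{BL2010}),
and asked if there are other constraints.  Roy \cite{R2016} showed
that there are none, even when the $n$ uniform exponents are required
to be as small as possible.

Roy's argument takes place in the parametric geometry of numbers of
Schmidt and Summerer \cite{SS2009,SS2013}.  It produces a piecewise
linear model for the successive minima of a family of convex bodies,
and approximates this model by a so-called $(n+1)$-system.  The point
itself is then supplied by the main theorem of \cite{R2015}, which
realizes every such system up to a bounded error.  For that last step
one may also invoke the more general theories of Das, Fishman, Simmons
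and Urba\'nski \cite{DFSU2024} or of Solan \cite{So2021}, but we know
of no earlier proof that avoids a realization theorem of this kind.
The explicit constructions of Guillot \cite{Gu2024} reach a part of the
spectrum in which the exponents are large.

Here we prove the whole theorem directly.  From \cite{R2016} we keep
the plan: the successive minima should make a sequence of excursions,
and be essentially equal between one excursion and the next.  Three
remarks make it possible to carry out this plan by hand.  First, it is
enough to use excursions during which the minima split into just two
groups, and each of these is performed by an explicit vector
$(\epsilon\ual,\boldsymbol{\beta})$ with $\ual$ and
$\boldsymbol{\beta}$ badly approximable.  Second, at a moment when the
minima are essentially equal, a single change of basis of $\bZ^{n+1}$
lets us continue with the minima of any vector we like.  Third, each
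such junction costs a bounded error, and these errors may be allowed
to add up, because their sum is too small to affect the exponents.

Section \ref{sec:result} contains the statement of the theorem and the
three classical facts that we use without proof.  Section
\ref{sec:link} relates the exponents to successive minima.  The
junctions are made in Section \ref{sec:concat} and the excursions in
Section \ref{sec:fam}.  It then remains to choose their parameters,
which is done in Section \ref{sec:proof}.

\section{Notation and main result}
\label{sec:result}

Throughout, $n\ge 1$ is an integer and $N=n+1$.  We write $\ux\cdot\uy$
for the usual scalar product and $\|\ux\|$ for the Euclidean norm.
Unless otherwise stated, the constants implied by $O$, $\ll$, $\gg$ and
$\asymp$ depend only on $N$.

A subspace $S$ of $\bR^N$ is \emph{rational} if it is spanned by integer
points.  Its \emph{height} $H(S)\ge 1$ is then the covolume of
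$S\cap\bZ^N$ in $S$.  For a non-zero $\uu\in\bR^N$, we put
\[
 \dist(\uu,S)=\|\proj_{S^\perp}(\uu)\|/\|\uu\|,
\]
where $\proj_W$ stands for the orthogonal projection onto $W$.

\begin{definition}
\label{def:omega}
Let $\uu\in\bR^N\setminus\{0\}$ and $0\le j\le n-1$.  Consider the
inequalities
\begin{equation}
 \label{eq:def}
 H(S)\le Q \et H(S)\,\dist(\uu,S)\le Q^{-\omega},
\end{equation}
where the unknown $S$ is a rational subspace of dimension $j+1$.  The
exponent $\omega_j(\uu)$ is the supremum of those $\omega\in\bR$ for which
they are solvable for arbitrarily large $Q$.  The uniform exponent
$\homega_j(\uu)$ is the supremum of those $\omega$ for which they are
solvable for every large enough $Q$.
\end{definition}

The result to be proved is \cite[Theorem 2.3]{R2016}.  Its hypotheses
are the inequalities of Schmidt and Laurent, which the exponents of
every point satisfy.

\begin{theorem}[Roy]
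\label{thm:main}
Let $\omega_0,\dots,\omega_{n-1}\in[0,\infty]$.  Assume that
$\omega_0\ge 1/n$ and that
\begin{equation}
 \label{eq:SL}
 \frac{j\omega_j}{\omega_j+j+1}
  \le \omega_{j-1}
  \le \frac{(n-j)\omega_j-1}{n-j+1}
 \quad (1\le j\le n-1),
\end{equation}
the first fraction being read as $j$ when $\omega_j=\infty$.  Then some
$\uu\in\bR^{n+1}$, whose coordinates are linearly independent over
$\bQ$, satisfies
\[
 \omega_j(\uu)=\omega_j \et \homega_j(\uu)=\frac{j+1}{n-j}
 \quad (0\le j\le n-1).
\]
\end{theorem}

Recall that the $i$-th minimum $\lambda_i$ of a norm $F$ on a lattice
$\Lambda$ is the least $\lambda$ such that $F(\ux)\le\lambda$ holds for
$i$ linearly independent points $\ux\in\Lambda$.  We rely on the
following facts.

\smallskip
\begin{itemize}
\item[(F1)] \emph{Minkowski's second theorem} \cite[Chapter VIII]{Ca1959}.
 If $\Lambda$ is a lattice of covolume $\Delta$ in a Euclidean space of
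 dimension $k$, and if $F$ is a norm on that space with unit ball $B$,
 then
 \[
  2^k\Delta/k!\le\lambda_1\cdots\lambda_k\,\vol(B)\le 2^k\Delta.
 \]
\item[(F2)] \emph{Mahler's compactness theorem} \cite[Chapter V]{Ca1959}.
 A lattice of covolume $1$ in $\bR^N$ whose non-zero points have length
 at least $\delta>0$ can be written as $h\bZ^N$, where $h\in\GL_N(\bR)$
 and the norms of $h$ and $h^{-1}$ are bounded in terms of $N$ and
 $\delta$.
\smallskip
\item[(F3)] \emph{Duality of heights} \cite{Sc1967}.  If $S$ is rational,
 then so is $S^\perp$, and $H(S^\perp)=H(S)$.
\end{itemize}

\section{Link with successive minima}
\label{sec:link}

For a unit vector $\uu\in\bR^N$ and a real number $q\ge 0$, consider
the norm
\[
 F_{\uu,q}(\ux)=\max\{\|\ux\|,\ e^q|\uu\cdot\ux|\}
 \quad (\ux\in\bR^N).
\]
Let $L_{\uu,i}(q)$ be the logarithm of its $i$-th minimum on $\bZ^N$, and
let $\uL_\uu=(L_{\uu,1},\dots,L_{\uu,N})$.  An inequality $F\le CF'$
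between two norms implies the same inequality between their $i$-th
minima.  In particular, $\uL_\uu(q)$ depends continuously on $\uu$ for
fixed $q$, because $F_{\uv,q}\le(1+e^q\|\uu-\uv\|)F_{\uu,q}$ for all unit
vectors $\uu$ and $\uv$.

Let $W$ be a non-zero rational subspace.  The unit ball of $F_{\uu,q}$ in
$W$ is the part of the Euclidean unit ball of $W$ lying in the slab
$|\proj_W(\uu)\cdot\ux|\le e^{-q}$.  Its volume is thus
$\asymp 1/\max\{1,e^q\|\proj_W(\uu)\|\}$.  By (F1), the product $\Pi(W)$
of the minima of $F_{\uu,q}$ on $W\cap\bZ^N$ satisfies
\begin{equation}
 \label{eq:Pi}
 \Pi(W)\asymp H(W)\max\{1,\ e^q\|\proj_W(\uu)\|\}.
\end{equation}
Write $\psi_k(x_1,\dots,x_N)=x_1+\cdots+x_k$.  For $W=\bR^N$, this
estimate reads
\begin{equation}
 \label{eq:sum}
 \psi_N(\uL_\uu(q))=q+O(1).
\end{equation}

The next statement is \cite[Proposition 3.1]{R2016}.  We deduce it from
\eqref{eq:Pi}, without the compound bodies used there.

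\begin{proposition}
\label{prop:link}
For each unit vector $\uu\in\bR^N$ and each $k=1,\dots,n$, we have
\[
 \liminf_{q\to\infty}\frac{\psi_k(\uL_\uu(q))}{q}
   =\frac{1}{1+\omega_{n-k}(\uu)}
 \et
 \limsup_{q\to\infty}\frac{\psi_k(\uL_\uu(q))}{q}
   =\frac{1}{1+\homega_{n-k}(\uu)}.
\]
\end{proposition}

\begin{proof}
Every rational subspace $W$ of dimension $k$ has
$\log\Pi(W)\ge\psi_k(\uL_\uu(q))$, with equality when $W$ is spanned by
independent points realizing the first $k$ minima of $F_{\uu,q}$ on
$\bZ^N$.  Putting $S=W^\perp$ in \eqref{eq:Pi} and using (F3), we obtain
\[
 \psi_k(\uL_\uu(q))=M(q)+O(1),
 \quad\text{where}\quad
 M(q)=\log\min_S\big(H(S)\max\{1,\,e^q\dist(\uu,S)\}\big).
\]
Here $S$ runs through the rational subspaces of dimension $n-k+1$.  The
minimum exists since only finitely many of them have height below a given
bound, and $0\le M(q)\le q$ since some of them have height $1$.

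Now let $\omega>-1$, $Q>1$ and $q=(1+\omega)\log Q$.  Then \eqref{eq:def}
has a solution of dimension $n-k+1$ exactly when $M(q)\le\log Q$, that is,
when $M(q)/q\le 1/(1+\omega)$.  This always holds for $\omega=0$, so the
values $\omega\le-1$ play no role in Definition \ref{def:omega}.  Both
formulas follow.
\end{proof}

\section{Concatenation}
\label{sec:concat}

Put $\ue=(1/N,\dots,1/N)$.  By \eqref{eq:sum}, a lower bound
$L_{\uu,1}(p)\ge p/N-O(1)$ means that $\uL_\uu(p)=p\ue+O(1)$.  The
following lemma says that, at such a moment $p$, one can start afresh.
It plays the part of the shadowing lemma, a standard means of joining
pieces of orbits in dynamics; see Kadyrov \cite{Ka2012} for its use in
the space of lattices.  Since we accept a bounded error, linear algebra
is enough.

\begin{lemma}
\label{lem:join}
Let $c,p\ge 0$, and let $\uu,\uw\in\bR^N$ be unit vectors with
$L_{\uu,1}(p)\ge p/N-c$.  There is a unit vector $\uv$ such that
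\begin{align}
 \|\uL_\uv(q)-\uL_\uu(q)\|_\infty&\le C \quad (0\le q\le p),
   \label{eq:past}\\
 \|\uL_\uv(p+q)-p\ue-\uL_\uw(q)\|_\infty&\le C \quad (q\ge 0),
   \label{eq:future}
\end{align}
where $C$ depends only on $N$ and $c$.
\end{lemma}

\begin{proof}
In this proof the implied constants depend only on $N$ and $c$.  Let $g$
be the linear map which multiplies $\uu$ by $e^p$ and is the identity on
$\uu^\perp$.  Then $\|g\ux\|\asymp F_{\uu,p}(\ux)$, so the lattice
$e^{-p/N}g\bZ^N$, whose covolume is $1$, has first minimum $\gg 1$.  Write
it as $h\bZ^N$ according to (F2).  The matrix $A=e^{-p/N}h^{-1}g$ lies in
$\GL_N(\bZ)$ and satisfies
\begin{equation}
 \label{eq:A}
 F_{\uu,p}(\ux)\asymp e^{p/N}\|A\ux\| \quad (\ux\in\bR^N).
\end{equation}
These two properties persist if we permute the rows of $A$ or change their
signs.  We permute them so that $A\uu$ and $\uw$ have a coordinate of
largest absolute value in the same position, and we choose the signs so
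that no term of the scalar product $\uw\cdot A\uu$ is negative.  Then
\begin{equation}
 \label{eq:angle}
 \uw\cdot A\uu\ge\|\uw\|_\infty\|A\uu\|_\infty\ge\|A\uu\|/N.
\end{equation}

Let $\uv$ be the unit vector in the direction of ${}^t\!A\uw$.  The linear
form $\phi(\ux)=e^{p/N}\uw\cdot A\ux$ is equal to $\|\phi\|\,\uv\cdot\ux$.
By \eqref{eq:A} and \eqref{eq:angle}, it satisfies
$|\phi(\ux)|\ll F_{\uu,p}(\ux)\le e^p\|\ux\|$ and
$\phi(\uu)\gg F_{\uu,p}(\uu)=e^p$.  Hence $\|\phi\|\asymp e^p$, and so
\begin{equation}
 \label{eq:v}
 e^p|\uv\cdot\ux|\asymp e^{p/N}|\uw\cdot A\ux|\ll F_{\uu,p}(\ux)
 \quad (\ux\in\bR^N).
\end{equation}

For $0\le q\le p$, this gives
$e^q|\uv\cdot\ux|\ll e^{q-p}F_{\uu,p}(\ux)\le F_{\uu,q}(\ux)$, whence
$F_{\uv,q}\ll F_{\uu,q}$.  Composing both sides with an orthogonal map that
exchanges $\uu$ and $\uv$, we get $F_{\uu,q}\ll F_{\uv,q}$ as well.  This
proves \eqref{eq:past}.

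In particular $F_{\uv,p}\asymp F_{\uu,p}$.  Thus, for $q\ge 0$, the
estimates \eqref{eq:A} and \eqref{eq:v} yield
\begin{align*}
 F_{\uv,p+q}(\ux)
  &=\max\{F_{\uv,p}(\ux),\ e^{p+q}|\uv\cdot\ux|\}\\
  &\asymp e^{p/N}\max\{\|A\ux\|,\ e^q|\uw\cdot A\ux|\}
   =e^{p/N}F_{\uw,q}(A\ux).
\end{align*}
As $A$ is an automorphism of $\bZ^N$, this proves \eqref{eq:future}.
\end{proof}

Nothing is required of $\uw$ in the lemma.  We can therefore iterate it
with the same constant $C$, provided that we work from right to left.

\begin{proposition}
\label{prop:concat}
Let $c\ge 0$, let $0=q_0<q_1<q_2<\cdots$, and put $p_s=q_s-q_{s-1}$.  For
each $s\ge 1$, let $\uw_s$ be a unit vector with
$L_{\uw_s,1}(p_s)\ge p_s/N-c$.  Then, with $C$ as in Lemma \ref{lem:join},
there is a unit vector $\uu$ such that, for every $s\ge 1$,
\begin{equation}
 \label{eq:concat}
 \|\uL_\uu(q_{s-1}+t)-q_{s-1}\ue-\uL_{\uw_s}(t)\|_\infty\le Cs
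 \quad (0\le t\le p_s).
\end{equation}
\end{proposition}

\begin{proof}
Let $K_m$ be the set of unit vectors $\uu$ satisfying \eqref{eq:concat} for
$s=1,\dots,m$.  These sets decrease with $m$, and they are compact since
$\uL_\uu(q)$ is continuous in $\uu$.  So it suffices to show that each $K_m$
is non-empty.  Put $\uv_m=\uw_m$ and, for $s=m-1,\dots,1$ in turn, let
$\uv_s$ be the vector given by Lemma \ref{lem:join} for
$(\uu,p,\uw)=(\uw_s,p_s,\uv_{s+1})$.  For $s\le m$ and $0\le t\le p_s$,
applying \eqref{eq:future} to $\uv_1,\dots,\uv_{s-1}$ gives
\[
 \|\uL_{\uv_1}(q_{s-1}+t)-q_{s-1}\ue-\uL_{\uv_s}(t)\|_\infty\le C(s-1).
\]
Moreover $\|\uL_{\uv_s}(t)-\uL_{\uw_s}(t)\|_\infty\le C$, by \eqref{eq:past}
if $s<m$ and trivially if $s=m$.  Hence $\uv_1\in K_m$.
\end{proof}

\section{A family of explicit points}
\label{sec:fam}

For $1\le k\le n$, let $\langle a,b\rangle_k$ denote the point of $\bR^N$
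whose first $k$ coordinates are equal to $a$ and whose last $N-k$
coordinates are equal to $b$.  For $p>0$, let
$\uP_{k,p}\colon[0,p]\to\bR^N$ be the broken line with successive vertices
\[
 \langle 0,0\rangle_k,\qquad
 \langle 0,p/N\rangle_k,\qquad
 \langle p/N,p/N\rangle_k=p\ue,
\]
parametrized by the sum of the coordinates.  Its components are drawn in
Figure \ref{fig}.  Up to a translation, this is the shape to which the
model of \cite[Proposition 5.1]{R2016} degenerates when its parameters
take only two values.

\begin{figure}[h]
 \begin{tikzpicture}[xscale=0.9,yscale=0.8]
  \draw[thick] (0,0)--(5,0)--(9,2.5)--(5,2.5)--cycle;
  \draw[dashed] (0,0)--(0,-0.5) node[below]{$0$};
  \draw[dashed] (5,2.5)--(5,-0.5) node[below]{$(N-k)p/N$};
  \draw[dashed] (9,2.5)--(9,-0.5) node[below]{$p$};
  \draw[dashed] (0,0)--(-0.7,0) node[left]{$0$};
  \draw[dashed] (5,2.5)--(-0.7,2.5) node[left]{$p/N$};
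  \node[above left,font=\footnotesize] at (2.6,1.25) {last $N-k$};
  \node[below right,font=\footnotesize] at (6.9,1.25) {first $k$};
 \end{tikzpicture}
\caption{The graphs of the components of $\uP_{k,p}$.}
\label{fig}
\end{figure}

\begin{proposition}
\label{prop:block}
For each $k\in\{1,\dots,n\}$ and each $p>0$, there is a unit vector
$\uw\in\bR^N$ such that
\[
 \uL_\uw(q)=\uP_{k,p}(q)+O(1) \quad (0\le q\le p),
\]
with an implied constant depending only on $N$.  In particular,
$L_{\uw,1}(p)\ge p/N-O(1)$.
\end{proposition}

We build $\uw$ from two badly approximable linear forms.  These come from
the classical norm argument (see Perron \cite{Pe1921}).

\begin{lemma}
\label{lem:bad}
For each $m=1,\dots,n$, there is a unit vector $\ual_m\in\bR^m$ such that
\[
 \max\{\|\ux\|,\ e^{ma}|\ual_m\cdot\ux|\}\gg e^a
 \quad (a\ge 0,\ \ux\in\bZ^m\setminus\{0\}).
\]
\end{lemma}

\begin{proof}
Take $\ual_m$ proportional to $(1,\theta,\dots,\theta^{m-1})$ with
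$\theta=2^{1/m}$.  The algebraic integer
$x_1+x_2\theta+\cdots+x_m\theta^{m-1}$ is not zero, and its conjugates are
$O(\|\ux\|)$.  As its norm is a non-zero integer, we get
$\|\ux\|^{m-1}|\ual_m\cdot\ux|\gg 1$.  The $m$-th power of the maximum is
at least $\|\ux\|^{m-1}e^{ma}|\ual_m\cdot\ux|\gg e^{ma}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:block}]
Put $l=N-k$ and $r=p/N$.  Let $\uw$ be the unit vector in the direction of
\[
 (e^{-lr}\ual_k,\ \ual_l)\in\bR^k\times\bR^l,
\]
a vector whose length lies between $1$ and $\sqrt2$.  Fix $q\in[0,p]$ and
write $\uP_{k,p}(q)=\langle a,b\rangle_k$.  Then $q=ka+lb$ and
$0\le a\le b\le r$, and we have $a=0$ or $b=r$.  For a non-zero point
$\uz=(\ux,\uy)$ of $\bZ^k\times\bZ^l$, we have
\[
 F_{\uw,q}(\uz)\asymp
 \max\big\{\|\ux\|,\ \|\uy\|,\
     e^q|e^{-lr}\ual_k\cdot\ux+\ual_l\cdot\uy|\big\}.
\]

Suppose that $\uy\neq 0$.  Since $lb\le q$ and $b\le r$, we find
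\[
 e^{lb}|\ual_l\cdot\uy|
  \le e^q|e^{-lr}\ual_k\cdot\ux+\ual_l\cdot\uy|+\|\ux\|
  \ll F_{\uw,q}(\uz),
\]
and so $F_{\uw,q}(\uz)\gg e^b$ by Lemma \ref{lem:bad}.

Suppose that $\uy=0$.  Then $F_{\uw,q}(\uz)\gg e^a$.  This is trivial if
$a=0$, and it follows from Lemma \ref{lem:bad} if $b=r$, since in that case
$q-lr=ka$.

Among $k+1$ linearly independent points, at least one has $\uy\neq 0$.
Therefore $L_{\uw,i}(q)\ge a-O(1)$ for $i\le k$, and
$L_{\uw,i}(q)\ge b-O(1)$ for $i>k$.  These $N$ lower bounds add up to
$q-O(1)$.  By \eqref{eq:sum}, each of them is thus an equality up to
$O(1)$.
\end{proof}

\section{Proof of the main result}
\label{sec:proof}

For $1\le k\le n$ and $0\le\rho\le 1$, define
\[
 \ua_k(\rho)=\frac{\langle\rho,1\rangle_k}{k\rho+N-k}.
\]
This point depends continuously on $\rho$.  Its coordinates are
non-decreasing with sum $1$, so that
\begin{equation}
 \label{eq:below}
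 \psi_i(\ua_k(\rho))\le i/N=\psi_i(\ue) \quad (1\le i\le n).
\end{equation}
The hypotheses of the theorem enter only through the following variant of
\cite[Proposition 6.1]{R2016}.  The points used there have up to three
distinct coordinates, whereas ours have at most two.

\begin{proposition}
\label{prop:points}
Let $\omega_0,\dots,\omega_{n-1}$ be as in Theorem \ref{thm:main}.  There
exist $\rho_1,\dots,\rho_n\in[0,1]$ such that
\[
 \min_{1\le k\le n}\psi_i(\ua_k(\rho_k))=\frac{1}{1+\omega_{n-i}}
 \quad (1\le i\le n).
\]
\end{proposition}

\begin{proof}
For $k=1,\dots,n$, put
\[
 \sigma_k=\frac{1}{1+\omega_{n-k}},\qquad
 c_k=\frac{\sigma_k}{k},\qquad
 d_k=\frac{1-\sigma_k}{N-k}.
\]
Let $k<n$ and $j=n-k$.  Adding $1$ to the right inequality of \eqref{eq:SL}
and taking reciprocals, we get $c_k\le c_{k+1}$.  Applying the increasing map
$t\mapsto t/(1+t)$ to the left inequality, we get
$j(1-\sigma_k)/(j+1)\le 1-\sigma_{k+1}$, that is, $d_k\le d_{k+1}$.  Both
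steps remain valid for infinite exponents.  Finally, $\omega_0\ge 1/n$ means
that $c_n\le 1/N$.  Then $c_1\le 1/N$, and so $d_1=(1-c_1)/n\ge 1/N$.
Altogether,
\[
 0\le c_1\le\cdots\le c_n\le 1/N\le d_1\le\cdots\le d_n.
\]
Take $\rho_k=c_k/d_k$.  As $kc_k+(N-k)d_k=1$, we have
$\ua_k(\rho_k)=\langle c_k,d_k\rangle_k$, and thus
\[
 \psi_i(\ua_k(\rho_k))=
 \begin{cases}
  ic_k\ge ic_i=\sigma_i &\text{if $i\le k$,}\\
  1-(N-i)d_k\ge 1-(N-i)d_i=\sigma_i &\text{if $i\ge k$,}
 \end{cases}
\]
with equality when $k=i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\rho_1,\dots,\rho_n$ be as in Proposition \ref{prop:points}.  For
$s\ge 1$, let $k(s)\in\{1,\dots,n\}$ be congruent to $s$ modulo $n$.  Define
a sequence by $q_0=0$, $q_1=1$ and
\[
 \frac{q_{s-1}}{q_s}=\frac{1+s\rho_{k(s)}}{s+3} \quad (s\ge 2).
\]
This ratio is positive and at most $(s+1)/(s+3)$.  Hence the sequence is
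strictly increasing, and
\begin{equation}
 \label{eq:qs}
 q_s\ge\frac{(s+2)(s+3)}{12}
 \et
 \frac{q_{s-1}}{q_s}=\rho_{k(s)}+O(1/s)
 \quad (s\ge 1).
\end{equation}
Put $p_s=q_s-q_{s-1}$, and let $\uw_s$ be the vector given by Proposition
\ref{prop:block} for $k=k(s)$ and $p=p_s$.  Proposition \ref{prop:concat}
applies to these vectors with a constant $c$ depending only on $N$.  It
yields a unit vector $\uu$ such that, for $q_{s-1}\le q\le q_s$,
\[
 \uL_\uu(q)=\uP(q)+O(s),
 \quad\text{where}\quad
 \uP(q)=q_{s-1}\ue+\uP_{k(s),p_s}(q-q_{s-1}).
\]
In view of \eqref{eq:qs}, this implies that
\begin{equation}
 \label{eq:error}
 \uL_\uu(q)=\uP(q)+O(\sqrt{q}) \quad (q\ge 1).
\end{equation}

Let $s\ge 2$.  On $[q_{s-1},q_s]$, the map $\uP$ describes the broken line
with vertices
\[
 q_{s-1}\ue,\qquad
 N^{-1}\langle q_{s-1},q_s\rangle_{k(s)},\qquad
 q_s\ue,
\]
and the coordinates of $\uP(q)$ have sum $q$.  So $\uP(q)/q$ travels along
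the line segment from $\ue$ to $\ua_{k(s)}(q_{s-1}/q_s)$ and back.  Fix
$i\in\{1,\dots,n\}$.  By \eqref{eq:below}, the maximum of $\psi_i(\uP(q))/q$
on this interval is $i/N$, and its minimum is
\[
 \psi_i\big(\ua_{k(s)}(q_{s-1}/q_s)\big)
  =\psi_i\big(\ua_{k(s)}(\rho_{k(s)})\big)+o(1)
 \quad (s\to\infty).
\]
Each of the values $1,\dots,n$ is taken by $k(s)$ infinitely often.
Therefore \eqref{eq:error} and Proposition \ref{prop:points} give
\[
 \liminf_{q\to\infty}\frac{\psi_i(\uL_\uu(q))}{q}=\frac{1}{1+\omega_{n-i}}
 \et
 \limsup_{q\to\infty}\frac{\psi_i(\uL_\uu(q))}{q}=\frac{i}{N}.
\]
Taking $i=n-j$ and comparing with Proposition \ref{prop:link}, we obtain
\[
 \omega_j(\uu)=\omega_j
 \et
 \homega_j(\uu)=\frac{N}{n-j}-1=\frac{j+1}{n-j}
 \quad (0\le j\le n-1).
\]
Finally, a linear relation over $\bQ$ between the coordinates of $\uu$ would
place $\uu$ in a rational hyperplane.  This would force
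$\homega_{n-1}(\uu)=\infty$, whereas $\homega_{n-1}(\uu)=n$.
\end{proof}

\end{document}
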